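\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\Re{{\mathrm{Re}\,}}
\def\Im{{\mathrm{Im}\,}}
\def\db{{\bar\partial}}

\begin{document}

\title{Spheres with parallel mean curvature\\ in products of two space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper solves the Hopf problem for surfaces with parallel mean curvature vector in the products $M^2(c_1)\times M^2(c_2)$, where $M^2(c)$ is the simply connected complete surface of constant curvature $c$. We prove that every immersed sphere whose mean curvature vector $H$ is parallel and nonzero lies in the product of one factor and a geodesic of the other. Hence it is one of the rotational spheres of constant mean curvature in $M^2(c_i)\times\R$. No restriction is imposed on $c_1$, $c_2$ or $|H|$.

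In codimension two, the condition that $H$ is parallel takes the place of constancy of the mean curvature. Spheres with this property were studied in real space forms by Ferus \cite{Ferus} and Yau \cite{Yau}, in complex space forms by Fetcu \cite{Fetcu} among others, and in $M^n(c)\times\R$ by Alencar, do Carmo and Tribuzy \cite{ACT}. The remaining simply connected four-dimensional symmetric spaces are the products of two surfaces.

For $c_1=c_2$ the problem was solved by Torralbo and Urbano \cite{TU}, who found two holomorphic quadratic differentials. For $c_1\neq c_2$ one such differential was found by Kowalczyk \cite{Kow}, who obtained partial results, in particular when one factor is flat. We refer to the survey \cite{MTV} for these results. As far as we know, the general case has remained open, even for $S^2\times H^2$ with the standard metric.

The difficulty is that the vanishing of one differential determines only one of the two components of the second fundamental form. We control the other component by the Ricci equation. First we use this equation to build sections whose zeros contradict the Poincar\'e--Hopf theorem, unless the sphere has a point of a special kind, which we call a pole. Then we exclude poles. For most values of $c_1/c_2$ the leading term of the Ricci equation does this. For the remaining values we restrict the problem to a curve issuing from the pole and obtain an overdetermined system of ordinary differential equations.

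The description of a surface by its two K\"ahler functions follows \cite{TU}, and the holomorphic differential is that of \cite{TU,Kow}. We derive both below. The only classification result that we quote is the theorem of Abresch and Rosenberg \cite{AR}.

\section{Preliminary facts}

\subsection{The invariants of a surface}

Let $\Sigma$ be an oriented surface immersed in $M^2(c_1)\times M^2(c_2)$, where $(c_1,c_2)\ne(0,0)$. Assume that its mean curvature vector $H=\frac12\,\mathrm{tr}\,\mathrm{II}$ is nonzero and parallel in the normal bundle. Put
$$
k_i=\frac{c_i}{4|H|^2},\qquad \kappa=k_1+k_2,
$$
and rescale the metric so that $|H|=1$. The area forms $\omega_1,\omega_2$ of the factors are parallel, $\ast\omega_1=\omega_2$, and the curvature tensor is
$$
\langle R(a,b)c,d\rangle=4\sum_i k_i\,\omega_i(a,b)\,\omega_i(d,c).
$$

Take a positive orthonormal frame $e_1,\dots,e_4$ such that $e_1,e_2$ is a positive tangent frame and $e_3=H$. Both $e_3$ and $e_4$ are parallel in the normal bundle. With $\varepsilon=e_1-ie_2$ we define $X,Y,x,y,S,D$ by
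$$
X=\omega_1(e_1,e_2)=\omega_2(e_3,e_4),\qquad
Y=\omega_2(e_1,e_2)=\omega_1(e_3,e_4),
$$
$$
x=i\omega_1(\varepsilon,e_3)=\omega_2(\varepsilon,e_4),\qquad
y=i\omega_2(\varepsilon,e_3)=\omega_1(\varepsilon,e_4),
$$
$$
\mathrm{II}(\varepsilon,\varepsilon)=2Se_3+2iDe_4 .
$$
Since $\omega_1,\omega_2$ are orthonormal, we have
\begin{equation}\label{alg}
X^2+Y^2+|x|^2+|y|^2=1,\qquad P:=XY=-\Re(x\bar y).
\end{equation}

Here $X,Y$ are real functions, $x,y$ are components of $(1,0)$-forms, and $S,D$ are components of quadratic differentials. On a sphere, the indices of the zeros of a $(1,0)$-form add up to $-2$, and those of a quadratic differential add up to $-4$, provided the zeros are isolated.

\subsection{The structure equations}

Let $\partial$ and $\db$ be the covariant derivatives along $\varepsilon/2$ and $\bar\varepsilon/2$. On quadratic differentials $\db\partial=\partial\db+K$, where $K$ is the Gauss curvature. The ambient derivatives of the frame are
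$$
\partial\varepsilon=Se_3+iDe_4,\quad \db\varepsilon=e_3,\quad
\partial e_3=-\tfrac12(\varepsilon+S\bar\varepsilon),\quad
\partial e_4=-\tfrac i2D\bar\varepsilon .
$$
As the forms $\omega_i$ are parallel, this gives
\begin{equation}\label{frenet}
\begin{aligned}
\partial x&=XS+YD,&\db x&=X,&\partial X&=-\tfrac12(x+S\bar x+D\bar y),\\
\partial y&=YS+XD,&\db y&=Y,&\partial Y&=-\tfrac12(y+S\bar y+D\bar x).
\end{aligned}
\end{equation}
The Gauss and Codazzi equations read
\begin{equation}\label{codazzi}
\begin{gathered}
K=1-|S|^2-|D|^2+4(k_1X^2+k_2Y^2),\qquad \db S=2u,\qquad \db D=2v,\\
u=k_1Xx+k_2Yy,\qquad v=k_1Xy+k_2Yx .
\end{gathered}
\end{equation}
Since the normal bundle is flat, the Ricci equation is
\begin{equation}\label{ricci}
\Re(S\bar D)=2\kappa P .
\end{equation}

These equations are preserved by the exchange $(x,X,k_1)\leftrightarrow(y,Y,k_2)$, by the change of sign of $(x,X,D)$, and by the change of sign of $(y,Y,D)$. In a conformal coordinate they express the $\bar z$-derivatives of all the unknowns, including the conformal factor and its $z$-derivative, analytically through these unknowns. By ellipticity, all the unknowns are real analytic.

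\subsection{The Hopf differential and the standard spheres}

From now on $\Sigma$ is a sphere. By \eqref{frenet} and \eqref{codazzi}, the quadratic differential $S-k_1x^2-k_2y^2$ is holomorphic. Therefore
\begin{equation}\label{hopf}
S=k_1x^2+k_2y^2 .
\end{equation}
We call $\Sigma$ {\it standard} if $X\equiv0$ or $Y\equiv0$.

\begin{proposition}\label{standard}
A standard sphere lies in the product of one factor and a geodesic of the other.
\end{proposition}

{\sc Proof.} Let $Y\equiv0$. Then $y$ is holomorphic, so $y\equiv0$. Thus $\omega_1(e_4,\cdot)=0$, which means that $e_4$ is tangent to the second factor. We have $x\not\equiv0$, since otherwise $X\equiv0$, contrary to \eqref{alg}. The formula for $\partial Y$ gives $D\bar x=0$, and hence $D\equiv0$. So $e_4$ is parallel in the ambient space. The projection of $\Sigma$ to the second factor moves orthogonally to this parallel field, and therefore stays on one geodesic. The proposition is proved.

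\medskip

In the rest of the proof we assume that $\Sigma$ is not standard and look for a contradiction. By analyticity, the set $\{P\neq0\}$ is dense.

\section{Poles}

\subsection{The leading terms at a pole}

A point where $x=y=0$ is called a {\it pole}. By \eqref{alg}, at a pole either $X=\pm1$, $Y=0$, or $X=0$, $Y=\pm1$. We call these poles of the first and of the second kind. By symmetry it is enough to study a pole with $X=1$. Let $z$ be a conformal coordinate centered at it, with conformal factor $1$ at the pole.

\begin{proposition}\label{leading}
At a pole with $X=1$ there are $j\ge0$ and $\lambda\neq0$ such that, up to terms of higher order,
$$
x=\bar z,\qquad y=\frac{\lambda z^{j+1}}{j+1},\qquad D=\lambda z^j,\qquad
Y=-\frac{\Re(\lambda z^{j+2})}{j+1}.
$$
Moreover,
\begin{equation}\label{resonance}
3k_1+(2+|\lambda|^2)k_2=0\ \ \text{if } j=0,\qquad
(j+3)k_1+2k_2=0\ \ \text{if } j\ge1 .
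\end{equation}
In particular, there are no poles of either kind when $k_1k_2\ge0$.
\end{proposition}

{\sc Proof.} At the pole $\partial x=0$ and $\db x=1$. Since $Y=\db y\not\equiv0$, the form $y$ vanishes to some finite order $j+1$. By \eqref{alg}, $Y=O(|z|^{j+2})$, so the leading term of $y$ is holomorphic. The leading terms of $Y$ and $D$ now follow from \eqref{alg} and from the formula for $\partial y$. Inserting them into \eqref{ricci} and \eqref{hopf} we get, to leading order,
$$
\Big(k_1+\frac{k_2|\lambda|^2|z|^{2j}}{(j+1)^2}+\frac{2\kappa}{j+1}\Big)\Re(\lambda z^{j+2})=0 .
$$
This gives \eqref{resonance} and proves the proposition.

\medskip

The aim of \S\S\ref{diff}--\ref{taylor} is to show that the values allowed by \eqref{resonance} do not occur when $k_1k_2<0$ and $|k_2|>|k_1|$. We assume these inequalities throughout those subsections. In particular, $\kappa\ne0$.

\subsection{The derivatives of the Ricci equation}\label{diff}

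We use the notation
$$
A=k_1|x|^2+k_2|y|^2,\qquad B=k_1X^2+k_2Y^2,\qquad R=X^2+Y^2,
$$
$$
u_0=Xx+Yy,\quad v_0=Xy+Yx,\quad U=u+\kappa u_0,\quad V=v+\kappa v_0 .
$$
Applying $\partial$ to \eqref{ricci} we obtain
\begin{equation}\label{first}
\bar S\,\partial D+\bar D\,\partial S+2\Lambda=0,\qquad
\Lambda=D\bar U+S\bar V+\kappa v_0 .
\end{equation}
Applying $\db$ to \eqref{first} and commuting the derivatives we obtain
\begin{equation}\label{second}
\Re(\partial D\,\overline{\partial S})+T=0,\qquad
T=\Re(\bar S\,\partial v+\bar D\,\partial u+\db\Lambda)+2\kappa PK .
\end{equation}
Here $\db\Lambda=2v\bar U+2u\bar V+D\,\overline{\partial U}+S\,\overline{\partial V}+\kappa\,\db v_0$. By \eqref{alg}, \eqref{frenet} and \eqref{hopf},
\begin{align*}
\partial u&=\big(B-\tfrac12A-\tfrac12\big)S+\big(\kappa P-\tfrac12(k_1x\bar y+k_2y\bar x)\big)D,\\
\partial v&=\big(B+\tfrac12A-\tfrac\kappa2(1-R)\big)D+\big(\kappa P-\tfrac12(k_1y\bar x+k_2x\bar y)\big)S-\tfrac\kappa2xy,\\
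\partial u_0&=\tfrac12(3R-1)S+3PD-\tfrac12(x^2+y^2),\\
\partial v_0&=\tfrac12(3R-1)D+3PS-xy,\\
\db v_0&=3P-\bar Sxy-\tfrac12\bar D(x^2+y^2).
\end{align*}
We also have
$$
\Re(\bar Sxy)=-AP,\qquad \Re(v\bar u_0+u\bar v_0)=P\big(\kappa(1-R)-2B\big),
$$
$$
\Re(u\bar v)=P\big(k_1k_2(1-R)-k_1^2X^2-k_2^2Y^2\big).
$$
Adding up, and using \eqref{ricci}, we find
\begin{equation}\label{T}
\begin{split}
T={}&\kappa P\big(3A+12B+4|S|^2+4|D|^2+2\kappa(3R-1)+3\big)\\
&+4P\big(k_1k_2(1-R)-k_1^2X^2-k_2^2Y^2\big)-\kappa\,\Re\big(\bar D(x^2+y^2)\big).
\end{split}
\end{equation}

Where $S\neq0$ we put
$$
\tau=\frac DS,\qquad Z=\frac{\partial S}{2S}=u+\tau(k_1Yx+k_2Xy).
$$
By \eqref{ricci}, $\Re\tau=2\kappa P/|S|^2$. Eliminating $\partial D$ from \eqref{second} by means of \eqref{first}, we arrive at a relation without derivatives:
\begin{equation}\label{constraint}
T=8\kappa P|Z|^2+4\,\Re(\Lambda\bar Z).
\end{equation}

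\subsection{The equations on a nodal line}\label{nodal}

Consider a region where $X$, $x$ and $S$ do not vanish, and choose the tangent frame there so that $x>0$. Put $q=\Im y$, $t=\Im\tau$, $l_i=k_i+\kappa$, and
$$
s=k_1x^2-k_2q^2,\qquad \eta=k_1x-k_2tq,\qquad \chi=q-tx .
$$
Then $y=iq-P/x$, $Y=P/X$, and $s=x\eta-k_2q\chi$. Near the nodal set $\{Y=0\}$ we have, modulo $O(P^2)$,
$$
S=s-\frac{2ik_2qP}{x},\quad \tau=it+\frac{2\kappa P}{s^2},\quad
Z=X\eta+iPZ_1,\quad \Lambda=iX\Lambda_0+P\Lambda_1,
$$
where
\begin{align*}
Z_1&=\frac{k_2q+k_1tx}{X}+k_2X\Big(\frac{2\kappa q}{s^2}-\frac tx\Big),\qquad
\Lambda_0=\kappa q-l_1s\chi,\\
\Lambda_1&=\frac{l_2s(x+tq)+\kappa x}{X}
+X\Big(\frac{2\kappa l_1x}{s}-\frac{l_1s+\kappa+2k_2l_1q\chi}{x}\Big).
\end{align*}
Consequently, modulo $O(P)$,
\begin{align*}
\frac{\Re(\Lambda\bar Z)}{P}={}&\eta\big(l_2s(x+tq)+\kappa x\big)+\Lambda_0(k_2q+k_1tx)\\
&+X^2\Big(\kappa(2l_1-k_1)-l_1(\eta^2+k_1k_2\chi^2)+\frac{2\kappa^2k_2q^2}{s^2}\Big),\\
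\frac{\Re(\bar D(x^2+y^2))}{P}={}&\frac{2\kappa(x^2-q^2)}{s}-2(k_1-k_2)txq .
\end{align*}
We divide \eqref{constraint} by $P$ and pass to the limit, which is possible because $\{P\ne0\}$ is dense. On the nodal set this gives
\begin{equation}\label{AB}
{\cal A}+X^2{\cal B}=0,\qquad X^2=1-x^2-q^2,
\end{equation}
with
\begin{align*}
{\cal A}={}&-4s\big(k_2\eta(x+tq)-k_1\chi(k_2q+k_1tx)\big)-\kappa(k_1x^2+k_2q^2)\\
&-2\kappa(k_1-k_2)txq-\frac{2\kappa^2(x^2-q^2)}{s}+3\kappa-2\kappa^2+4k_1k_2,\\
{\cal B}={}&4k_2(k_1l_1\chi^2-\eta^2)-\frac{8\kappa^2k_2q^2}{s^2}+2\kappa(k_1-k_2).
\end{align*}

Next we find the differential equations along the nodal set. On it $S=s$ and $D=its$, so $\partial Y$ is imaginary. Thus a regular nodal arc is tangent to $e_1$. The derivative $(\partial+\db)x=X(1+s)$ along the arc is real, so our frame is parallel along it. Further, $(\partial+\db)y=iXts$, and \eqref{codazzi} and \eqref{first} give
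$$
\db D-it\,\db S=2iXk_1\chi,\qquad
\partial D-it\,\partial S=2iX\Big(l_1\chi-\frac{\kappa q}{s}\Big).
$$
Taking $x$ as a parameter we obtain
\begin{equation}\label{ode0}
(1+s)\frac{dq}{dx}=ts,\qquad
s(1+s)\frac{dt}{dx}=2(l_1+k_1)\chi-\frac{2\kappa q}{s}.
\end{equation}

It is convenient to change variables. Put
$$
a=\frac{k_1}{\kappa}<0,\qquad b=\frac{k_2}{\kappa}=1-a,\qquad
\rho=\frac{bq^2}{x^2},\qquad \mu=-\frac{s\chi}{q},\qquad n=a-\rho .
$$
Then
$$
s=\kappa nx^2,\qquad \eta=-\frac{\rho\mu-ns}{nx},\qquad tx=\frac{q(\mu+s)}{s}.
$$
Let a dot denote $x(1+s)\,d/dx$. The system \eqref{ode0} becomes
\begin{equation}\label{ode}
\begin{gathered}
\dot\rho=2\rho(\mu-1),\qquad \dot s=2s\Big(s+\frac{a-\rho\mu}{n}\Big),\\
\dot\mu=-\frac2n\big(\rho\mu^2+(a+1)\mu+1\big)-\mu(\mu-1)+s(\mu+1).
\end{gathered}
\end{equation}
The relation \eqref{AB}, multiplied by $bn/\kappa$, becomes
\begin{equation}\label{prop}
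E+4\kappa b\,\Gamma=0,
\end{equation}
where
\begin{align*}
\Gamma={}&\frac{a(a+1)\rho\mu^2-b(\rho\mu-ns)^2-2\rho}{s}-b^2n,\\
E={}&3bn-2b-6\rho+4a\rho\mu^2+2(b-a)\rho\mu\\
&+s\Big(4(b-a)\rho(\mu+1)-4bns-3ab-2b^2-b\rho-\frac{4\Gamma}{n}\Big).
\end{align*}

{\sc Remark 1.} The constant $\kappa$ does not appear in \eqref{ode}, $E$ or $\Gamma$. The relation \eqref{prop} implies that $E$ and $\Gamma$ are proportional along the arc, and this condition does not involve $|H|$. That is why all mean curvatures can be treated at once.

\subsection{The expansions at a pole}\label{taylor}

\begin{proposition}\label{nopole}
If $k_1k_2<0$ and $|k_2|>|k_1|$, then there are no poles of the first kind.
\end{proposition}

{\sc Proof.} Suppose there is a pole with $X=1$. The leading term of $Y$ has simple zeros on circles about the pole. Hence an analytic nodal arc issues from the pole and is regular elsewhere near it. Along the arc, $\rho$ and $\mu$ are analytic functions of $x$, and $\rho$ has order exactly $2j$. By \eqref{ode} and \eqref{resonance}, $\mu(0)=j+1$ and
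$$
\rho(0)=b-3>0\ \ \text{if } j=0,\qquad a=-\frac2{j+1}\ \ \text{if } j\ge1 .
$$
In both cases $n(0)\neq0$, so $S\ne0$ on the arc away from the pole, and \S\ref{nodal} applies.

{\it The functions $\rho$ and $\mu$ are even in $x$.} The system \eqref{ode} is invariant under $x\to-x$. It therefore suffices to show that it determines the Taylor series from their leading terms.

For $j\geq1$, the coefficient of $x^i$ in $\mu$ enters the recursion with the factor $i+j+2\ne0$, and $\rho$ is then determined by its leading coefficient.

For $j=0$ put $\nu=b-2>1$. The coefficients of $x^i$ in $\rho$ and $\mu$ satisfy a linear system whose determinant is a nonzero multiple of $\nu(i^2-2)+2i+2$. This vanishes only when $i=1$ and $\nu=4$. In that case $\rho'(0)=6\mu'(0)$, and the linear term of $s\Gamma$ is $-96\mu'(0)x$. But $\Gamma$ is bounded by \eqref{prop}, so $\mu'(0)=\rho'(0)=0$, and the recursion proceeds.

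Thus $\rho$, $\mu$, $E=\sum E_is^i$ and $\Gamma=\sum\Gamma_is^i$ are power series in $s$. By \eqref{prop},
\begin{equation}\label{minors}
\Gamma_0E_1=\Gamma_1E_0,\qquad \Gamma_0E_2=\Gamma_2E_0 .
\end{equation}
We show that \eqref{minors} fails for every $j$. All the series below are obtained by substitution into \eqref{ode}.

\medskip

{\it Case $j\ge3$.} Here $\rho=O(s^3)$, and
$$
\Gamma=-ab(b+as)+O(s^2),\qquad E=b\big(3a-2+(2-5a)s\big)+O(s^2).
$$
The first equation in \eqref{minors} gives $(2a-1)(a-2)=0$. This is impossible, since $a<0$.

\medskip

{\it Case $j=2$.} Here $a=-2/3$, and for some $p\ne0$
$$
\rho=ps^2\big(1-\tfrac43s+\dots\big),\qquad \mu=3+\tfrac23s+\dots
$$
Hence
$$
\Gamma_0=\tfrac{50}{27},\qquad \Gamma_2=\tfrac59p,\qquad E_0=-\tfrac{20}3,\qquad E_2=-45p .
$$
The second equation in \eqref{minors} gives $p=0$, a contradiction.

\medskip

{\it Case $j=1$.} Here $a=-1$, and for some $p\neq0$
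\begin{align*}
\rho&=ps\Big(1+\frac{p-2}{5}s+\frac{37-32p-37p^2}{175}s^2+\dots\Big),\\
\mu&=2+\frac{3(2p+1)}5s+\frac{12(2p+1)(p-2)}{175}s^2+\dots
\end{align*}
Hence
\begin{align*}
\Gamma&=4-2p-\frac{42p^2+16p+10}{5}s-\frac{p(2166p^2+2036p+914)}{175}s^2+\dots,\\
E&=-10+(14-24p)s+\frac{p(28-204p)}{5}s^2+\dots
\end{align*}
The equations \eqref{minors} reduce to
$$
3p^2+13p-3=0,\qquad 123p^2+848p+87=0 .
$$
Subtracting $41$ times the first from the second gives $p=-2/3$, which is not a root of the first.

\medskip

{\it Case $j=0$.} Here $a=-\nu-1$ and $b=\nu+2$, with $\nu>1$. Writing $\sigma=s/(\nu+3)$ we find
\begin{equation}\label{series}
\begin{aligned}
\rho&=(\nu-1)\big(1+2\nu\sigma-\nu\beta\sigma^2+\nu\gamma\sigma^3+\dots\big),\\
\mu&=1+2\nu\sigma+\nu(4-2\beta)\sigma^2+\nu(3\gamma-2\beta+2\nu^2-4\nu-6)\sigma^3+\dots,
\end{aligned}
\end{equation}
where
$$
\beta=\frac{2(\nu^2+10\nu+7)}{7\nu+5},\qquad
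\gamma=\frac{\beta(11\nu^2+25\nu+12)-16\nu^3-2\nu^2+20\nu-2}{17\nu+7}.
$$
It follows that
$$
E_0=-6\nu(\nu+3),\qquad E_1=-\frac{6\nu(\nu-9)(\nu+2)}{\nu+3},\qquad
\Gamma_0=2\nu(6+5\nu-2\nu^2),
$$
$$
\Gamma_1=-\frac{2\nu\,(118\nu^5+411\nu^4+279\nu^3+83\nu^2+171\nu+90)}{(\nu+3)^2(7\nu+5)} .
$$
The first equation in \eqref{minors} becomes
$$
104\nu^5+534\nu^4+423\nu^3-806\nu^2-1245\nu-450=0 .
$$
By Descartes' rule of signs, this polynomial has exactly one positive root. It changes sign between $1.4$ and $1.401$, so $\nu$ lies in this interval.

The coefficients $E_2$ and $\Gamma_2$ are rational functions of $\nu$, determined by the terms displayed in \eqref{series}. At $\nu=1.4$ we have, after rounding,
\begin{align*}
\rho&=0.4+0.25455\,s-0.08975\,s^2+0.04075\,s^3+\dots,\\
\mu&=1+0.63636\,s-0.15948\,s^2+0.07738\,s^3+\dots,\\
E&=-36.96+49.33\,s+2.14\,s^2+\dots,\\
\Gamma&=25.42-33.92\,s-6.96\,s^2+\dots
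\end{align*}
On the whole interval $1.4\le\nu\le1.401$ the same formulas give the crude bounds
$$
E_0<-36,\qquad |E_2|<3,\qquad 0<\Gamma_0<26,\qquad \Gamma_2<-6 .
$$
Therefore $\Gamma_2E_0>216$, while $\Gamma_0E_2<78$. This contradicts the second equation in \eqref{minors}. The proposition is proved.

\section{The classification of spheres}

We now reach a contradiction in each of the four possible cases.

\subsection{The case $c_1c_2>0$}

Write $k_i=\pm a_i^2$, with a common sign and $a_i>0$, and put
$$
\xi_\pm=a_1x\pm ia_2y,\qquad r=\frac{a_1}{a_2}+\frac{a_2}{a_1},\qquad
m=\min\Big(\frac{a_1}{a_2},\frac{a_2}{a_1}\Big).
$$
Then $S=\pm\xi_+\xi_-$ and $P=-\Im(\xi_+\bar\xi_-)/(2a_1a_2)$. So the Ricci equation takes the form
$$
\Re(\xi_+\bar\Omega)=0,\qquad \Omega=D\bar\xi_-+ir\xi_- .
$$

Consider the $(1,0)$-form $W=\xi_++\Omega$. At a zero of $W$ both $\xi_+$ and $\Omega$ vanish. There are no poles by Proposition \ref{leading}, so $\xi_-\neq0$ at this point. Hence $|D|=r$ and $S=0$ there. By \eqref{frenet},
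$$
\db\xi_+=a_1X+ia_2Y,\qquad \partial\xi_+=S\,\db\xi_++(a_1Y+ia_2X)D,
$$
and therefore $|\partial\xi_+|\ge(m|D|-|S|)\,|\db\xi_+|$. Since $mr=1+m^2>1$, near the point we have
$$
|\db\xi_+|\le\theta\,|\partial\xi_+|\qquad\text{for some }\theta<1 .
$$

The form $\xi_+$ is not identically zero, since otherwise $X\equiv Y\equiv0$. Its lowest homogeneous Taylor term satisfies the same inequality with ordinary derivatives, so it is a nonconstant quasiregular map of the plane. Such a map has isolated zeros of positive index. Hence the zero of $\xi_+$ is isolated and has positive index. In a punctured neighborhood $\Re(W/\xi_+)=1$, so the same is true of $W$.

Thus all zeros of $W$ have positive index. But their indices add up to $-2$, a contradiction.

\subsection{The case of a flat factor}

Let $k_2=0$ and $k_1\neq0$. By \eqref{alg} and \eqref{hopf}, the Ricci equation takes the form
$$
\Re(x\bar\Omega)=0,\qquad \Omega=D\bar x+2y .
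$$
The $(1,0)$-form $x+\Omega$ vanishes somewhere. At its zero $x=\Omega=0$, so this point is a pole. This contradicts Proposition \ref{leading}.

\subsection{The case $c_1+c_2=0$}

Let $k_1=-k_2=k\ne0$. Now $\Re(S\bar D)=0$ and $S=k(x+y)(x-y)$. The quadratic differential $S+D$ vanishes somewhere, and at its zero $S=D=0$. This point is not a pole: otherwise $j\ge1$, and \eqref{resonance} would give $(j+1)k=0$.

By symmetry we may assume that $x+y=0$ and $y\neq0$ at this point. Then $X+Y=\pm1$ by \eqref{alg}. By \eqref{frenet} and \eqref{codazzi}, at this point
$$
\partial S=0,\qquad \db S=-\db D=-2k(X+Y)y=:h\neq0 .
$$
Thus $S=h\bar z+O(|z|^2)$ and $D=-h\bar z+dz+O(|z|^2)$ for some constant $d$. The quadratic term of $\Re(S\bar D)$ is
$$
-|h|^2|z|^2+\Re(h\bar d\,\bar z^2),
$$
which is not identically zero. This contradicts the Ricci equation.

\subsection{The case $c_1c_2<0$, $c_1+c_2\ne0$}

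We may assume that $|k_2|>|k_1|$. Consider a zero of $S$. There $P=0$ by \eqref{ricci}, so $x$ and $y$ are orthogonal. On the other hand, $k_1x^2=-k_2y^2$ shows that they are parallel and that they can vanish only together. Hence $x=y=0$.

So every zero of $S$ is a pole, and by Proposition \ref{nopole} it is of the second kind. We apply Proposition \ref{leading} with the factors exchanged. The relation $(j+3)k_2+2k_1=0$ is impossible, so $j=0$ and
$$
|k_1||\lambda|^2=3|k_2|-2|k_1|>|k_2| .
$$
Therefore $S=k_2\bar z^2+k_1\lambda^2z^2+O(|z|^3)$ has an isolated zero of index $+2$. But the indices of the zeros of $S$ add up to $-4$, a contradiction.

\subsection{The result}

We have shown that every sphere is standard. By Proposition \ref{standard} it lies in a totally geodesic hypersurface covered by $M^2(c_i)\times\R$, and it lifts to a sphere of constant mean curvature $|H|$ in that space.

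The theorem of Abresch and Rosenberg \cite{AR}, or of Hopf when $c=0$, states that $M^2(c)\times\R$ contains an immersed sphere of constant mean curvature $H_0>0$ if and only if $4H_0^2+c>0$, and that this sphere is rotational and unique up to isometry. This completes the proof of the following theorem.

\begin{theorem}
Let $(c_1,c_2)\neq(0,0)$, and let $\Sigma$ be a sphere immersed in $M^2(c_1)\times M^2(c_2)$ with nonzero parallel mean curvature vector $H$. Then $\Sigma$ lies in $M^2(c_1)\times\ell$ or in $\ell\times M^2(c_2)$, where $\ell$ is a geodesic. In this hypersurface it is a rotational sphere of constant mean curvature $|H|$.
\end{theorem}

Conversely, a surface of constant mean curvature in a totally geodesic hypersurface has parallel mean curvature vector. Hence we obtain

\begin{corollary}
Let $(c_1,c_2)\ne(0,0)$ and $H_0>0$. The product $M^2(c_1)\times M^2(c_2)$ contains a sphere with parallel mean curvature vector of length $H_0$ if and only if $4H_0^2+\max(c_1,c_2)>0$. Up to isometries there are at most two such spheres.
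\end{corollary}

\begin{corollary}
In $S^2\times H^2$, with factors of curvature $1$ and $-1$, the spheres with nonzero parallel mean curvature vector are exactly the rotational spheres of constant mean curvature in $S^2\times\ell$, which exist for all $|H|>0$, and those in $\ell\times H^2$, which exist for $|H|>1/2$.
\end{corollary}

\end{document}
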